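\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ZPP}{\mathrm{ZPP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\coRP}{\mathrm{coRP}}
\newcommand{\dem}{\mathcal{D}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hatG}{\widehat{G}}

\title{Two-Prover-One-Round Games and the Hardness of\\ Connectivity Problems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laekhanukit (SODA 2014) derived explicit polynomial hardness of approximation for
several vertex-connectivity problems from two-prover-one-round games, in terms of the
connectivity $k$ and of the number $\dem$ of demand pairs. We prove all of these bounds
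with one sampling step and one graph construction. Except for one bound, the only
hardness result needed is the PCP theorem with parallel repetition. Most exponents also
increase. Assuming $\NP\neq\ZPP$, we obtain the following hardness factors.
\begin{enumerate}
\item For rooted $k$-connectivity and vertex-connectivity survivable network design, on
directed and undirected graphs: $k^{1/2-\epsilon}$ and $\dem^{1-\epsilon}$.
\item For subset $k$-connectivity: $k^{1/2-\epsilon}$ and $\dem^{1/2-\epsilon}$.
\item For vertex-connectivity $k$-route cut: $k^{1/3-\epsilon}$ and $\dem^{1-\epsilon}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A reduction from a two-prover-one-round game, or \emph{label cover} instance, turns the
degree and the alphabet size of the game into parameters of the target problem. For
connectivity problems these parameters are the requirement $k$ and the number $\dem$ of
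demand pairs. Laekhanukit~\cite{Lae14} made the dependence explicit and obtained the bounds
listed in Table~\ref{tab:results}.

That proof starts from Chan's PCP~\cite{Chan16}. It regularizes the game with expanders,
subsamples the edges, prunes vertices of large degree, and passes to a minimization
problem. It then applies a separate reduction for each target
problem~\cite{CCK08,CLNV14,CMVZ16,LN09,Lae11}, and merges demands by strong edge coloring.
Manurangsi~\cite{Man19} analyzed the subsampling directly for the minimization problem,
keeping the regularization, the pruning and the separate reductions. Minzer and
Zheng~\cite{MZ24} supplied a stronger PCP to the same argument. We replace this chain of
reductions by two short lemmas.

We begin with the parameter $k$. We build a sparse instance in rounds, each given by random
permutations. Every variable occurs once per round, so there is nothing to regularize or
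prune, and soundness follows from the AM--GM inequality and a union bound
(Lemma~\ref{lem:sample}). Each constraint is then drawn as a small series-parallel network.
One padding construction (Lemma~\ref{lem:pad}) makes every terminal see only its own
network, and it serves all the target problems. For the network design problems, the
resulting $k$ depends only logarithmically on the left alphabet of the game. This is why
parallel repetition suffices for them. Chan's theorem is used only for the $k$-route cut
problem in terms of $k$.

The parameter $\dem$ needs no new construction. We join the networks of one round into a
single network and apply the same padding lemma.

Several ingredients come from earlier work. Padding with forced paths is due to Kortsarz,
Krauthgamer and Lee~\cite{KKL04} and was developed in \cite{CCK08,CLNV14}. Arranging label
edges along paths for the cut problem is from \cite{CMVZ16}. The union bound over cheap
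solutions is Manurangsi's~\cite{Man19}, following \cite{AKS11}. Liao, Chen, Laekhanukit and
Zhang~\cite{LCLZ22} use one terminal per matching, together with private vertices that the
other terminals block. Asking several left vertices to agree goes back to reductions for set
cover~\cite{Feige98,Mos15}. Shrinking the right alphabet is standard~\cite{MR10,Man20}, and
our treatment of the subset problem is modeled on \cite{Lae11}. What we add is the sampling
by rounds with its analysis, and the common padding construction.

The problems are as follows. In each of them the input graph has nonnegative edge costs.

\paragraph{The Rooted $k$-Connectivity Problem.}
Given a directed or undirected graph, a root and a set $T$ of terminals, find a cheapest
subgraph with $k$ openly disjoint paths from the root to each terminal. Here $\dem=|T|$.
The undirected problem has an $O(k\log k)$-approximation~\cite{Nut12} and was known to be
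$k^{1/5-\epsilon}$-hard~\cite{MZ24}. Liao et al.~\cite{LCLZ22} proved hardness
$\Omega(\dem/\log\dem)$ for both versions, and hardness exponential in $k$ for the directed
one. In the undirected \emph{subset $k$-connectivity} problem, the $k$ paths are required
between every two terminals. As in \cite{Lae14}, we then count $\dem=|T|^2$.

\paragraph{The Vertex-Connectivity Survivable Network Design Problem.}
In VC-SNDP, each of $\dem$ pairs requires its own number of openly disjoint paths, at most
$k$, and we seek a cheapest subgraph providing them. The undirected problem has an
$O(k^3\log|T|)$-approximation~\cite{CK12} and was known to be
$k^{1/3-\epsilon}$-hard~\cite{MZ24}.

\paragraph{The Vertex-Connectivity $k$-Route Cut Problem.}
Given an undirected graph and $\dem$ pairs, delete a cheapest set of edges so that no pair
is joined by $k$ openly disjoint paths. Hardness $k^{1/3-\epsilon}$ and
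$\dem^{1/2-\epsilon}$ was shown in \cite{MZ24} and \cite{Man19}, respectively. For constant
$k$, hardness can also be derived from that of multicut~\cite{CKKRS06} and the recently
announced proof of the Unique Games Conjecture~\cite{UGT26}. We use neither.

\begin{theorem}\label{thm:main}
Assume $\NP\neq\ZPP$ and let $\epsilon>0$. For every sufficiently large constant $k$
(resp., $\dem$), no polynomial-time algorithm achieves the ratios in the columns ``Here'' of
Table~\ref{tab:results} on instances with connectivity parameter $k$ (resp., with at most
$\dem$ demand pairs).
\end{theorem}

This contains every bound of \cite{Lae14}. To our knowledge, the undirected
$k^{1/2-\epsilon}$ bounds are new.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{In $k$ (with $k<\dem$)} & \multicolumn{2}{c|}{In $\dem$ (with $k\ge\dem$)}\\
Problem & Graphs & \cite{Lae14} & Here & \cite{Lae14} & Here\\
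\hline
Rooted $k$-connectivity & Directed & $k^{1/2-\epsilon}$ & $k^{1/2-\epsilon}$ & $\dem^{1/4-\epsilon}$ & $\dem^{1-\epsilon}$\\
 & Undirected & $k^{1/10-\epsilon}$ & $k^{1/2-\epsilon}$ & $\dem^{1/4-\epsilon}$ & $\dem^{1-\epsilon}$\\
Subset $k$-connectivity & Undirected & $k^{1/10-\epsilon}$ & $k^{1/2-\epsilon}$ & $\dem^{1/4-\epsilon}$ & $\dem^{1/2-\epsilon}$\\
VC-SNDP & Both & $k^{1/6-\epsilon}$ & $k^{1/2-\epsilon}$ & $\dem^{1/4-\epsilon}$ & $\dem^{1-\epsilon}$\\
VC-$k$-route cut & Undirected & $k^{1/6-\epsilon}$ & $k^{1/3-\epsilon}$ & $\dem^{1/4-\epsilon}$ & $\dem^{1-\epsilon}$\\
\hline
\end{tabular}
\caption{Hardness factors. We call the first four rows the \emph{design problems}.}
\label{tab:results}
\end{table}

\section{Preliminaries}

Logarithms are binary. Paths with the same ends are \emph{openly disjoint} if they share no
edge and no inner vertex. By Menger's theorem, two vertices are joined by $k$ such paths if
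and only if they cannot be separated by deleting fewer than $k$ edges and other vertices in
total.

\subsection{The Label Cover Problem}

An instance consists of a bipartite multigraph $(U,W,E)$ without isolated vertices, label
sets $L_1$ and $L_2$, and a projection $\pi_e:L_1\to L_2$ for each edge $e$. A labeling
assigns a label in $L_1$ to each left vertex $u\in U$ and a label in $L_2$ to each right
vertex $w\in W$. It \emph{covers} $e=(u,w)$ if $\pi_e$ maps the label of $u$ to that of $w$.
We write $\val$ for the largest fraction of edges covered by a labeling. The following are
the only hardness results that we assume.

\begin{theorem}[PCP theorem and parallel repetition \cite{AS98,ALMSS98,Raz98}]\label{thm:raz}
There is a constant $c$ such that, for every $0<\gamma\le1/2$, it is NP-hard to distinguish
$\val=1$ from $\val\le\gamma$ on instances with $|L_1|,|L_2|\le\gamma^{-c}$.
\end{theorem}

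\begin{theorem}[Chan \cite{Chan16}]\label{thm:chan}
There is a constant $c$ such that, for every prime power $q$ and every $\delta>0$, it is
NP-hard to distinguish $\val\ge1-\delta$ from $\val\le c(\log q)/q$ on instances with
$|L_1|=|L_2|=q^2$.
\end{theorem}

\subsection{The Agreement Problem}

We pass through a minimization problem in which only left labels are paid for. An
\emph{agreement instance} of arity $r$ has a set $V$ of variables, label sets $L_1,L_2$, and
a list of tests. A \emph{test} consists of $r$ pairs $(v_1,\pi_1),\dots,(v_r,\pi_r)$, where
$v_i\in V$ and $\pi_i:L_1\to L_2$ is surjective. The tests are divided into \emph{rounds},
and each variable occurs exactly once in each round.

Put $X=V\times L_1$. A set $F\subseteq X$ \emph{passes} the test above if there is a label
$b\in L_2$ such that, for every $i$, the set $F$ contains some $(v_i,a)$ with $\pi_i(a)=b$.
The goal is to find a smallest $F$ that passes all tests, and $\opt$ denotes its size. Note
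that $X$ itself passes all tests.

\section{Relationships between Label Cover and Connectivity Problems}

Theorem~\ref{thm:main} follows from two statements. The first is proved in
Section~\ref{sec:modify}, and the second in Sections~\ref{sec:k} and~\ref{sec:D}.

\begin{theorem}\label{thm:agree}
There is a constant $C$ with the following property. Let $q$ be a sufficiently large power of
two and let $r=\lceil C\log q\rceil$. Unless $\NP=\ZPP$, no polynomial-time algorithm
approximates the agreement problem within $q/(72r)$ on instances of arity $r$ with $q$
rounds. This holds under either one of the restrictions
\[
\text{\rm(a)}\ \ |L_2|=q,\qquad\qquad \text{\rm(b)}\ \ |L_2|=q^2\ \text{ and }\ |L_1|=2q^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:reduce}
The agreement problem with arity $r\ge2$, $q$ rounds and $|L_2|\ge2$ reduces in polynomial
time to each problem in Table~\ref{tab:results}, losing at most a factor of $2$ in the
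approximation ratio. The output can be given either of the following forms.
\begin{enumerate}
\item There is at least one demand pair per test. The value of $k$ is any prescribed constant
larger than $r^2q|L_2|$ for the design problems, or larger than $r^2q|L_1|$ for the cut
problem.
\item We have $k\ge\dem$ and $\dem=q$, except that $\dem=(q+1)^2$ for subset
$k$-connectivity.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Together, the two theorems give hardness $\Omega(q/\log q)$. In each case below, take $q$ to
be the largest power of two satisfying the stated inequality.

For the bounds in $k$, use the first form. For the design problems, use (a) and
$r^2q^2<k$, so that $q\ge k^{1/2-o(1)}$. For the cut problem, use (b) and $2r^2q^3<k$, so that
$q\ge k^{1/3-o(1)}$. We may assume $\dem>k$, since an agreement instance with at most $k$
tests has constant size and can be solved by enumeration.

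For the bounds in $\dem$, use the second form and (a), with $q\le\dem$, or with
$(q+1)^2\le\dem$ for subset $k$-connectivity.
\end{proof}

\section{Modifying the Label Cover Instance}\label{sec:modify}

\subsection{Basic Instance}

We first bring Theorems~\ref{thm:raz} and~\ref{thm:chan} to a common form.

\begin{lemma}\label{lem:basic}
There is a constant $C\ge1$ such that the following holds for every power of two $q\ge4$ and
$r=\lceil C\log q\rceil$. Under either restriction (a) or (b), it is NP-hard to distinguish
$\val\ge1-1/q$ from $\val\le r/q$ on label cover instances with surjective projections and
$|L_1|,|L_2|\le2^r$.
\end{lemma}

\begin{proof}
For (b), start from Theorem~\ref{thm:chan} with $\delta=1/q$. For (a), start from
Theorem~\ref{thm:raz} with $\gamma=q^{-2}$ and hash the right labels, as follows.

\medskip\noindent{\bf Hashing (only for (a)):}
Replace each $w\in W$ by vertices $(w,h)$, one for each function $h:L_2\to\Z_q$. Replace each
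edge $e=(u,w)$ by the edges $(u,(w,h))$ with projections $h\circ\pi_e$. The size grows by a
constant factor, and value $1$ is preserved.

Suppose that the old value is at most $q^{-2}$, and fix the labels of $U$. Let $\mu_w$ be the
distribution of the label projected to $w$ along a uniformly random edge at $w$, and let
$m_w=\max_b\mu_w(b)$. Then $\E_w[m_w]\le q^{-2}$, where $w$ is drawn proportionally to its
degree. For uniformly random $h$, each $Y_z=\mu_w(h^{-1}(z))$, $z\in\Z_q$, has mean $1/q$ and
variance at most $\sum_b\mu_w(b)^2/q\le m_w/q$. Hence
\[
\E_h\big[\max_z Y_z\big]\le\frac1q+\Big(\E_h\sum_z(Y_z-1/q)^2\Big)^{1/2}\le\frac1q+\sqrt{m_w}.
\]
The best label for $(w,h)$ covers a $\max_zY_z$ fraction of its edges. Averaging over $w$ and
using concavity, the new value is at most $2/q$.

\medskip\noindent{\bf Surjectivity (both cases):}
Identify the current right alphabet with $\Z_m$, where $m\in\{q,q^2\}$. Add a new left label
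$a_z$ for each $z\in\Z_m$. Replace each edge by $m$ parallel copies indexed by
$\sigma\in\Z_m$. Copy $\sigma$ projects the old labels as before and sends $a_z$ to
$z+\sigma$, so it is surjective. A left vertex with a new label has exactly a $1/m$ fraction
of its edges covered. Thus the value does not decrease, and it increases by at most $1/q$.

In both cases the soundness is now $O((\log q)/q)$ and the alphabets have size $q^{O(1)}$, so
a large enough $C$ works.
\end{proof}

\subsection{Reducing the Degree via Random Permutations}

\begin{lemma}\label{lem:sample}
Let $q\ge4$ and $r\ge2$ be integers, and put $g=q/(36r)$. A randomized polynomial-time
algorithm turns a label cover instance with surjective projections and $|L_1|,|L_2|\le2^r$
into an agreement instance with the same label sets, arity $r$ and $q$ rounds, such that the
following hold with $n=|V|$.
\begin{itemize}
\item If $\val\ge1-1/q$, then $\opt\le2n$ for every outcome.
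\item If $\val\le r/q$, then $\opt>gn$ with probability at least $1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each edge by $r$ parallel copies, which keeps the value, and let $n$ be the new number
of edges. Give each vertex $y\in U\cup W$ its own set of $\deg(y)$ \emph{slots}. The $n$ slots
of left vertices are the variables. Divide the slots of each right vertex into \emph{blocks}
of size $r$; there are $n/r$ blocks in all.

The $q$ rounds are generated independently. In one round, every vertex independently chooses
a uniformly random bijection from its edges to its slots. Each edge $e$ thereby receives a
left slot $v(e)$ and a right slot, which lies in some block $B(e)$. Each block $B$ yields the
test formed by the $r$ pairs $(v(e),\pi_e)$ with $B(e)=B$. Every variable occurs exactly once
in the round.

\medskip\noindent{\bf Completeness:}
Take a labeling that leaves at most $n/q$ edges uncovered. Put $(v,a)$ in $F$ whenever $v$ is
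a slot of a vertex labeled $a$. In addition, for each round and each uncovered edge $e=(u,w)$,
add a pair $(v(e),a)$ such that $\pi_e(a)$ is the label of $w$. Every test coming from a block
of $w$ is then passed, with $b$ equal to the label of $w$. Moreover,
$|F|\le n+q\cdot n/q=2n$.

\medskip\noindent{\bf Soundness:}
Fix $F\subseteq X$ with $|F|\le gn$, and consider one round. If $F$ passes all its tests, then
there is a map $\beta$ from the blocks to $L_2$ such that every edge $e$ satisfies
\begin{equation}\label{eq:good}
(v(e),a)\in F\ \text{ and }\ \pi_e(a)=\beta(B(e))\quad\text{for some }a\in L_1 .
\end{equation}
Fix $\beta$. Suppose for the moment that every edge chooses a slot at each of its ends
uniformly and independently, and let $p_e$ be the probability of \eqref{eq:good} in this
experiment. The true distribution is obtained by conditioning on these choices being
bijections at all vertices. Since $d!\ge(d/3)^d$, that event has probability
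$\prod_y\deg(y)!/\deg(y)^{\deg(y)}\ge3^{-2n}$. So in the true distribution, all edges satisfy
\eqref{eq:good} with probability at most $9^n\prod_ep_e$.

For $u\in U$, let $F_u$ consist of the pairs $(v,a)\in F$ such that $v$ is a slot of $u$, and
let $\ell_u=|F_u|/\deg(u)$. We may assume that every $F_u$ is nonempty, as otherwise
$\prod_ep_e=0$. Label the vertices independently at random: $u$ gets the label in a uniformly
random pair of $F_u$, and $w$ gets $\beta(B)$ for a uniformly random block $B$ of $w$. Let
$c_e$ be the probability that this labeling covers $e=(u,w)$. In the independent experiment,
the expected number of labels $a$ witnessing \eqref{eq:good} is exactly $\ell_uc_e$. Therefore
\[
p_e\le\ell_uc_e,\qquad \sum_{e=(u,w)}\ell_u=|F|\le gn,\qquad \sum_ec_e\le\frac rq\,n .
\]
Applying the AM--GM inequality to each of the two sums gives
$\prod_ep_e\le(gr/q)^n=36^{-n}$. There are $|L_2|^{n/r}\le2^n$ choices of $\beta$. Thus $F$
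passes one round with probability at most $(2\cdot9/36)^n=2^{-n}$, and all rounds with
probability at most $2^{-qn}$.

Finally, the number of sets $F$ with $|F|\le gn$ is at most
\[
\sum_{F\subseteq X}|L_1|^{gn-|F|}=|L_1|^{gn}\,(1+1/|L_1|)^{n|L_1|}\le2^{qn/36}\,3^n .
\]
So the probability that one of them passes all tests is at most
$(3\cdot2^{-35q/36})^n\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
Suppose that a $(g/2)$-approximation algorithm exists. Apply Lemma~\ref{lem:sample} to the
instances of Lemma~\ref{lem:basic}, run the algorithm, and accept if its solution has size at
most $gn$. A yes-instance is always accepted, and a no-instance is rejected with probability
at least $1/2$. Hence $\RP\subseteq\NP\subseteq\coRP$. Taking complements gives
$\RP=\coRP$, and so $\NP=\ZPP$.
\end{proof}

\section{Getting Hardness in Terms of $k$}\label{sec:k}

\subsection{Base Construction}\label{sec:networks}

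A \emph{network} is a multigraph $N$ with two distinct vertices $s,t$, its \emph{poles}, whose
edges carry distinct names from $X$. For $S\subseteq X$, let $N[S]$ be the spanning subgraph
formed by the edges with names in $S$. We say that $F$ \emph{connects} $N$ if $N[F]$ has an
$s,t$-path, and that $F$ \emph{cuts} $N$ if $N[X\setminus F]$ has none. A test
$(v_1,\pi_1),\dots,(v_r,\pi_r)$ has two networks.

\medskip\noindent{\bf The design network:}
For each $b\in L_2$, take a sequence $s=p_{b,0},p_{b,1},\dots,p_{b,r}=t$ with new inner
vertices. For each $i$ and each $a\in\pi_i^{-1}(b)$, join $p_{b,i-1}$ to $p_{b,i}$ by an edge
named $(v_i,a)$. An $s,t$-path chooses one $b$ and then one edge for every $i$. So $F$
connects this network if and only if it passes the test. There are
$2+(r-1)|L_2|\le r|L_2|$ vertices.

\medskip\noindent{\bf The cut network:}
Write $L_2=\{1,\dots,m\}$ and take vertices $s=p_0,p_1,\dots,p_m=t$. For each $b$ and $i$, join
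$p_{b-1}$ to $p_b$ by a new path whose edges are named $(v_i,a)$, $a\in\pi_i^{-1}(b)$, in any
order. This path has at least one edge because $\pi_i$ is surjective. The poles become
separated exactly when, for some $b$, each of the $r$ paths loses an edge. So $F$ cuts this
network if and only if it passes the test. There are $m+1+r(|L_1|-m)\le r|L_1|$ vertices.

\subsection{Final Construction}

Let $N_1,\dots,N_J$ be networks on disjoint vertex sets $P_1,\dots,P_J$, with poles $s_j,t_j$.
Let $Z_j$ be the union of the sets $P_i$, $i\ne j$, such that $N_i$ and $N_j$ have an edge
name in common.

\begin{lemma}\label{lem:pad}
Let $k>\max_j(|P_j|+|Z_j|)$. In time polynomial in $k$, $|X|$ and the size of the networks, one
can build an undirected graph $\hatG$ containing $t_1,\dots,t_J$, a set $R$ of $k$
\emph{roots}, and one \emph{label edge} for each $x\in X$, with the following property. Let
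$\hatG[S]$ be obtained by deleting the label edges outside $S\subseteq X$. For all $S$, $j$
and $\rho\in R$,
\[
\hatG[S]\text{ has $k$ openly disjoint $\rho,t_j$-paths}\iff S\text{ connects }N_j .
\]
\end{lemma}

\begin{proof}
Start from the vertex set $R\cup P_1\cup\dots\cup P_J$ and proceed in three steps.
\begin{enumerate}
\item For each $x\in X$, create two vertices $x^-,x^+$ and the label edge $x^-x^+$. For each
network edge $pp'$ named $x$, add the edges $px^-$ and $x^+p'$. Since names within a network
are distinct, this gives a subdivision of each $N_j$. Call its vertex set $I_j$.
\item Join each $p\in\bigcup_jP_j$ to a new vertex $\hat p$. For each $j$, create a set $Q_j$
of $k-1-|P_j|-|Z_j|$ new vertices. Join every root to all vertices $\hat p$, to all $s_j$, and
to all vertices of the sets $Q_j$.
\item Join $t_j$ to each of the $k-1$ vertices of
$C_j=Z_j\cup\{\hat p:p\in P_j\}\cup Q_j$, without repeating edges.
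\end{enumerate}

\noindent{\bf Completeness:}
The paths $(t_j,p,\hat p,\rho)$ for $p\in Z_j$ and $(t_j,z,\rho)$ for $z\in C_j\setminus Z_j$
are $k-1$ openly disjoint paths. They use no label edge and meet $I_j$ only in $t_j$. If $S$
connects $N_j$, then a $t_j,s_j$-path inside $I_j$ followed by the edge $s_j\rho$ is a $k$-th
path.

\medskip\noindent{\bf Soundness:}
We claim that in $\hatG-C_j$, the only edges meeting $I_j$ are those of the subdivision of
$N_j$ and those between $s_j$ and $R$. Indeed, any other edge at a vertex $x^\pm\in I_j$ leads
to another network that uses the name $x$, hence into $Z_j$. Any other edge at a vertex
$p\in P_j$ leads to $\hat p\in C_j$, or from $p=t_j$ into $C_j$, or to some $t_i$ with
$p\in Z_i$. In the last case $N_i$ and $N_j$ share a name, so $t_i\in Z_j$. This proves the
claim.

Among $k$ openly disjoint $t_j,\rho$-paths in $\hatG[S]$, one avoids $C_j$. By the claim, it
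stays in the subdivision of $N_j$ until it reaches $s_j$. Hence $S$ connects $N_j$.
\end{proof}

\subsection{The Connectivity Problems}\label{sec:problems}

Fix a root $\rho\in R$. For the design problems, give cost $1$ to the label edges and cost $0$
to all other edges. An undirected solution may then be taken to be $\hatG[F]$ for some
$F\subseteq X$, and its cost is $|F|$.

\medskip\noindent{\bf Rooted $k$-connectivity and VC-SNDP:}
Take the root $\rho$ and the terminals $t_1,\dots,t_J$. By Lemma~\ref{lem:pad}, $\hatG[F]$ is
feasible if and only if $F$ connects every network. For the directed problem, replace each
edge by two opposite arcs of the same cost. An undirected solution gives a directed one of
twice the cost, and forgetting directions turns a directed solution into an undirected one of
no greater cost. Both instances are also instances of VC-SNDP.

\medskip\noindent{\bf Subset $k$-connectivity:}
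Take the terminals $\rho,t_1,\dots,t_J$. If $\hatG[F]$ is feasible, then $F$ connects every
network by Lemma~\ref{lem:pad}. Conversely, suppose that $F$ connects every network. Then in
$\hatG[F]$ each $t_j$ has $k$ openly disjoint paths to every root, including $\rho$. Delete
fewer than $k$ edges and vertices, sparing $t_i$ and $t_j$. Some root survives, and each of
$t_i,t_j$ keeps one of its $k$ paths to that root. By Menger's theorem, $t_i$ and $t_j$ are
joined by $k$ openly disjoint paths. So $\hatG[F]$ is feasible.

\medskip\noindent{\bf $k$-route cut:}
Take the pairs $(\rho,t_j)$. Give cost $1$ to the label edges and cost $|X|+1$ to all other
edges. By Lemma~\ref{lem:pad} with $S=X\setminus F$, deleting the label edges of $F$ is
feasible if and only if $F$ cuts every network. In particular, deleting all label edges is
feasible, and it is cheaper than any solution that deletes another edge. So only label edges
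need be considered.

\begin{proof}[Proof of Theorem~\ref{thm:reduce}, first form]
Use one network per test: the design network for the design problems, and the cut network for
the cut problem. By the discussion above, solutions correspond to sets $F$ passing all tests.
They cost $|F|$, up to a factor of $2$ in the directed case.

Each variable lies in $q$ tests, so a test shares variables with at most $r(q-1)\le rq-1$
other tests. Thus $|P_j|+|Z_j|$ is at most $rq$ times the number of vertices of a network.
This is at most $r^2q|L_2|$ for design networks and at most $r^2q|L_1|$ for cut networks.
\end{proof}

\section{Getting Hardness in Terms of $\dem$}\label{sec:D}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}, second form]
The tests of one round have no variable in common, so their networks have no name in common
and can be combined into one network.

For the design problems, combine the design networks of a round in series, identifying the
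pole $t$ of each with the pole $s$ of the next. A set $F$ connects the result if and only if
it connects every part. For the cut problem, combine the cut networks of a round in parallel,
identifying all poles $s$ and all poles $t$. A set $F$ cuts the result if and only if it cuts
every part. In both cases, the condition is that $F$ passes all tests of the round.

Apply Lemma~\ref{lem:pad} and Section~\ref{sec:problems} to these $J=q$ networks, with
$k=(q+1)^2+\sum_j|P_j|$, which is polynomial in the input size. We obtain $q$ demand pairs, or
$q+1$ terminals for subset $k$-connectivity, and in either case $k\ge\dem$.
\end{proof}

\end{document}
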